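# Every term of cardinal arithmetic determines a finite ordered set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farley and Grätzer proved that $A^A\cong B^B$ implies $A\cong B$ for finite nonempty ordered sets. Grätzer extended this to all exponential terms with at most twelve occurrences of the variable. We prove that $t(A)\cong t(B)$ implies $A\cong B$ for every term $t$ built from one variable by exponentiation, direct product and disjoint sum. Integer constants are also allowed, provided that every base contains the variable, and an example shows that this proviso cannot be dropped. For inputs other than antichains, the terms on the two sides need only agree in two syntactic invariants.

## 1. Introduction

Ordered sets (posets) are finite and, unless stated otherwise, nonempty. The operations of Birkhoff's cardinal arithmetic [1] are the disjoint sum $X+Y$, the direct product $XY$, and the power $X^Y$, which is the set of order-preserving maps $Y\to X$, ordered pointwise. A positive integer $n$ also denotes the $n$-element antichain. We write $h(X)$ for the height of $X$ and $c(X)$ for its number of connected components, and we put $\mathbb N=\{0,1,2,\dots\}$.

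### Known results

Duffus [2] asked whether $A^A\cong B^B$ implies $A\cong B$. Duffus and Wille [3] had proved this when both posets are connected, and Farley [4] proved it when one of them is. Farley and Grätzer [5] proved it in general, and Grätzer [6] gave two short proofs.

The general problem, posed in [7], replaces $x^x$ by an arbitrary term in one variable and exponentiation. The strongest results known to us are the following.

* Farley and Grätzer [5] treat a recursive family of terms that includes all left-associated and all right-associated powers.
* Grätzer [7] treats all exponential terms with at most twelve occurrences of the variable, by an analysis covering 4,766 normal forms, and two further infinite families.
* Grätzer [7] also treats all exponential terms under the additional assumption that every component of one input is contractible.

### New results

A *term* is a formal expression built from the variable $x$ and the constant $1$ by sums, products and powers. It is *admissible* if, in every subterm $s^e$, the base $s$ contains $x$. Every term not using the constant $1$ is admissible.

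**Theorem A.** *Let $t$ be an admissible term containing $x$, and let $A$ and $B$ be finite nonempty posets. If $t(A)\cong t(B)$, then $A\cong B$.*

*In particular, this holds for every term built from $x$ alone by sums, products and powers.*

This solves the general problem of [7], with no restriction on the term or on the inputs, and extends the answer to all three operations.

Our second theorem allows different terms on the two sides. To state it, define the *depth* $d(t)$ and a finite set of terms $\Delta(t)$, for admissible $t$, by

$$
\begin{aligned}
&d(1)=0,\quad d(x)=1, && \Delta(1)=\varnothing,\quad \Delta(x)=\{1\},\\
&d(r+s)=d(rs)=\max\{d(r),d(s)\},\quad && \Delta(r+s)=\Delta(rs)=\Delta(r)\cup\Delta(s),\\
&d(s^e)=\max\{d(s),d(e)+1\}, && \Delta(s^e)=\{e\cdot r : r\in\Delta(s)\}.
\end{aligned}
$$

For a set $T$ of terms, put $\Delta T=\bigcup_{t\in T}\Delta(t)$. Induction on terms gives the following facts.

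* An admissible term has depth $0$ exactly when it does not contain $x$. It then denotes a positive integer, and $\Delta(t)=\varnothing$.
* An admissible term of depth $1$ has only integer exponents, so it acts as a nonconstant polynomial in $\mathbb N[x]$.
* If $d(t)\ge1$, then $\Delta(t)$ is a nonempty set of admissible terms whose largest depth is $d(t)-1$.

Order $\mathbb N[x]$ by eventual dominance. For admissible $r$ of depth at most $2$, define $u_r\in\mathbb N[x]$ by

$$
u_1=0,\quad u_x=1,\quad u_{r+s}=\max\{u_r,u_s\},\quad u_{rs}=u_r+u_s,\quad u_{s^e}=e\,u_s .
$$

In the last rule, $e$ has depth at most $1$ and is read as a polynomial. By induction, $u_r$ is zero, a positive constant, or nonconstant according as $d(r)=0$, $1$ or $2$.

If $d=d(t)\ge2$, the *top polynomial* of $t$ is

$$
u(t)=\max\{u_r : r\in\Delta^{d-2}\{t\}\}.
$$

It is nonconstant, because $\Delta^{d-2}\{t\}$ contains a term of depth $2$.

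**Theorem B.** *Let $s$ and $t$ be admissible terms with the same depth $d\ge2$ and the same top polynomial. If $A$ is not an antichain and $s(A)\cong t(B)$, then $A\cong B$.*

For example, $x^x$, $x^x+1$, $(x+1)^x$ and $5x^x+x^7$ all have depth $2$ and top polynomial $x$. So Theorem B strengthens the $A^A$ theorem already at depth $2$.

### Method and credits

The earlier proofs apply a logarithm to intervals of maximum height. In a long term, the subterm of greatest height depends on the input, so the two sides of $t(A)\cong t(B)$ may select different subterms. We use a derivative instead. It lowers the depth by one while retaining every summand.

Section 2 finds polynomial coordinates on the ring of posets in which exponentiation by a connected poset merely renames variables. Section 3 differentiates terms. Section 4, the main step, shows that an equation between an expression in $A$ and an expression in $B$ can be differentiated, at the cost of coefficients built from posets of small height. Section 5 finishes the proof at depth $2$.

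We use two published results without proof: Hashimoto's factorization theorem and the McKenzie–Farley normal form, both stated in Section 2. The encoding of posets by polynomials is standard and is used in [5, 7]. Our degree $D$ is an analogue of the logarithms in [5, 6], and its repeated use in Section 5 follows the first proof in [6]. The chain rule in Section 3 is analogous to the formula for $\mathrm J(P^Y)$ in the second proof there.

## 2. The ring of posets

Let $\mathcal K$ be the monoid of isomorphism types of connected posets under direct product. Call its nontrivial directly indecomposable members *primes*. For $X,Y\in\mathcal K$, let $C(X,Y)$ be the component of $X^Y$ containing the constant maps.

**Factorization theorem** (Hashimoto [8]). *$\mathcal K$ is the free commutative monoid on the primes.*

**Normal form theorem** (McKenzie [9, 10]; Farley [4, Lemma 9]). *There is a set $\mathcal E$ of primes such that $(E,Y)\mapsto C(E,Y)$ is a bijection from $\mathcal E\times\mathcal K$ onto the set of all primes.*

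Here $\mathcal E$ is the set of absolutely $\mathcal C$-indecomposable posets. The cited lemma is Lemma 7 in the arXiv version of [4]; see also the "Normal form" lemma in [5, §2].

Let $R=\mathbb R[\mathcal K]$ be the monoid algebra. It is the polynomial ring on the primes. Identify a poset with the sum of its components, so that two posets are isomorphic exactly when they are equal in $R$. Let $\mathcal N=\mathbb N[\mathcal K]\subset R$ be the set of all posets, together with the empty poset $0$.

For $f\in R\setminus\{0\}$, let $h(f)$ be the largest height of a member of $\mathcal K$ with nonzero coefficient in $f$. Put $h(0)=-\infty$.

Order $\mathcal K$ first by height, and break ties lexicographically by prime multiplicities. Since heights add under products, this linear order is compatible with multiplication. Call a nonzero $f\in R$ positive if the largest member of $\mathcal K$ appearing in it has positive coefficient. This makes $R$ a linearly ordered domain, with

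$$
h(fg)=h(f)+h(g),\qquad 0\le f\le g\ \Longrightarrow\ h(f)\le h(g). \tag{1}
$$

Every nonempty poset is positive, and every poset of positive height exceeds all real numbers. All inequalities between elements of $R$ refer to this order.

### New coordinates

The next lemma is known; see [6, Lemmas 2.1 and 2.2].

**Lemma 1.** *For $X,Y\in\mathcal K$, the component $C(X,Y)$ has height $|Y|h(X)$, and every other component of $X^Y$ has smaller height.*

*Proof.* Along a chain in $X^Y$, the value at each point increases at most $h(X)$ times. So the chain has length at most $|Y|h(X)$. If equality holds, the least map of the chain takes only minimal values. That map is then constant, since $Y$ is connected.

To attain the bound, take a longest chain $x_0<x_1<\cdots$ in $X$ and start from the constant map $x_0$. For each $j$ in turn, raise the values from $x_{j-1}$ to $x_j$ one at a time, in the reverse order of a linear extension of $Y$. ∎

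For $E\in\mathcal E$ and $Y\in\mathcal K$, put

$$
z_{E,Y}=E^Y\in R .
$$

This is the whole power, with all of its components.

**Lemma 2.** *The elements $z_{E,Y}$ are algebraically independent and generate the algebra $R$. If the variable $z_{E,Y}$ occurs in $f\in R$, then $h(Y)<h(f)$.*

*Proof.* By the two quoted theorems, $R$ is the polynomial ring on the $C(E,Y)$. Let $\Theta$ be the algebra endomorphism with $\Theta(C(E,Y))=z_{E,Y}$.

By Lemma 1, $h(\Theta K-K)<h(K)$ for every prime $K$, and hence for every $K\in\mathcal K$. Thus $\Theta-\mathrm{id}$ lowers the height of every nonzero element, and so it is locally nilpotent. Therefore $\Theta$ is a height-preserving automorphism. This proves the first assertion.

If $z_{E,Y}$ occurs in $f$, then $C(E,Y)$ divides a member of $\mathcal K$ appearing in $\Theta^{-1}f$. Since $h(E)\ge1$,

$$
h(Y)<|Y|\le |Y|h(E)\le h(\Theta^{-1}f)=h(f). \qquad ∎
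$$

For $Y\in\mathcal K$, extend $K\mapsto K^Y$ linearly from $\mathcal K$ to a map $\phi_Y:R\to R$. It is an algebra endomorphism, because $(KL)^Y\cong K^YL^Y$. Since $Y$ is connected, $\phi_Y(X)=X^Y$ for every poset $X$. The law $(X^Y)^{Y'}\cong X^{YY'}$ gives

$$
\phi_Y\phi_{Y'}=\phi_{YY'},\qquad \phi_Y(z_{E,Y'})=z_{E,YY'}. \tag{2}
$$

So $\phi_Y$ renames the variables injectively.

If $Z\in\mathcal N$ has components $Z_1,\dots,Z_c$ and $f\in R$, put

$$
f^Z=\phi_{Z_1}(f)\cdots\phi_{Z_c}(f),
$$

with $f^0=1$. When $f$ is a poset, this is the usual power.

### A degree with values in $\mathcal N$

Grade $R$ by the ordered group $(R,+)$, giving $z_{E,Y}$ the degree $Y$. For $f\ne0$, let $D(f)\in\mathcal N$ be the largest degree of a monomial of $f$ in the variables $z_{E,Y}$. Then $D(f)>0$ exactly when $f\notin\mathbb R$.

For nonzero $f,g$ and $Z\in\mathcal N$, the usual properties of degrees and (2) give

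$$
D(fg)=D(f)+D(g),\qquad D(f^Z)=Z\,D(f), \tag{3}
$$

$$
D(f\pm g)=\max\{D(f),D(g)\}\quad\text{if } D(f)\ne D(g). \tag{4}
$$

By (1), $h(D(f))$ is the largest height of a $Y$ for which some $z_{E,Y}$ occurs in $f$; it is $-\infty$ if there is none. Lemma 2 therefore gives

$$
h(D(f))<h(f)\qquad(f\neq0). \tag{5}
$$

## 3. Differentiating terms

Fix a poset $X$ of positive height. The elements $X^Z$, for $Z\in\mathcal N$, have distinct degrees $Z\,D(X)$, so they are linearly independent. Their span $R_X$ is a subalgebra closed under every $\phi_Y$, because

$$
X^ZX^{Z'}=X^{Z+Z'},\qquad \phi_Y(X^Z)=X^{YZ}.
$$

The *exponents* of $f\in R_X$ are the $Z$ for which $X^Z$ has nonzero coefficient in $f$. For $f\ne0$, let $\ell(f)$ be the largest exponent. Then

$$
D(f)=\ell(f)\,D(X). \tag{6}
$$

Let $\tau$ be an indeterminate. Define linear maps $\varepsilon_X:R_X\to\mathbb R[\tau]$ and $\nabla_X:R_X\to R[\tau]$ by

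$$
\varepsilon_X(X^Z)=\tau^{c(Z)},\qquad \nabla_X(X^Z)=\tau^{c(Z)-1}Z\quad(Z\ne0),\qquad \nabla_X(1)=0 .
$$

We omit the subscripts in this section. Checking on the basis shows that $\varepsilon$ is multiplicative and that

$$
\nabla(fg)=\varepsilon(f)\nabla g+\varepsilon(g)\nabla f,\qquad
\varepsilon(\phi_Yf)=\varepsilon(f),\qquad \nabla(\phi_Yf)=Y\,\nabla f. \tag{7}
$$

Consequently, for nonzero $Z\in\mathcal N$,

$$
\varepsilon(f^Z)=\varepsilon(f)^{c(Z)},\qquad
\nabla(f^Z)=\varepsilon(f)^{c(Z)-1}\,Z\,\nabla f. \tag{8}
$$

**Lemma 3.** *Let $t$ be an admissible term.*

(a) *$t(X)$ is a nonzero combination of the $X^Z$ with coefficients in $\mathbb N$. The polynomial $\varepsilon(t(X))\in\mathbb N[\tau]$ is nonzero, and it is nonconstant if $t$ contains $x$.*

(b) *$\nabla(t(X))=\sum_{r\in\Delta(t)}p_r(\tau)\,r(X)$ for some nonzero polynomials $p_r\in\mathbb N[\tau]$, which may depend on $t$ and $X$.*

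(c) *If $d(t)\le2$, then $\ell(t(X))=u_t(X)$.*

*Proof.* We use induction on $t$. All assertions are clear for $1$ and $x$.

(a) The nonzero $\mathbb N$-combinations of the $X^Z$ are closed under sums, products and the maps $\phi_Y$, and hence under powers. Nonconstancy of $\varepsilon$ passes to sums and products because the coefficients are nonnegative. It passes to $s^e$ by (8), since $s$ contains $x$ and $c(e(X))\ge1$.

(b) For sums, use linearity. For products, use (7) and (a). For $s^e$, use (8) with $Z=e(X)$, together with (a).

(c) By (3) and (6), $\ell(fg)=\ell(f)+\ell(g)$ and $\ell(f^Z)=Z\,\ell(f)$. If $f$ and $g$ have nonnegative coefficients, then $\ell(f+g)=\max\{\ell(f),\ell(g)\}$. The map $p\mapsto p(X)$ from $\mathbb N[x]$ to $R$ preserves order, because $X$ exceeds every real number. So $\ell(t(X))$ and $u_t(X)$ satisfy the same recursion. ∎

We shall substitute real numbers for $\tau$ without being able to control their signs. The following definition prevents cancellation.

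A *coefficient system* is a countable subset of $\mathbb R\setminus\{0\}$ that contains $1$ and is closed under addition and multiplication. The positive integers are an example. For a finite nonempty set $T$ of admissible terms, a *$T$-sum at $X$* is an element

$$
f=\sum_{t\in T}\lambda_t\,t(X)\in R_X
$$

whose coefficients $\lambda_t$ all lie in one coefficient system.

**Lemma 4.** *Let $f$ be a $T$-sum at $X$.*

(a) *If all terms in $T$ have depth at most $2$, then $f\ne0$ and $D(f)=u(X)D(X)$, where $u=\max_{t\in T}u_t$.*

(b) *If $Y$ is a component of an exponent $Z$ of $f$, then $\tau^{c(Z)-1}Y$ has nonzero coefficient in $\nabla f$, with respect to the basis $\{\tau^iK: i\in\mathbb N,\ K\in\mathcal K\}$.*

(c) *If $\Delta T\ne\varnothing$, then $(\nabla f)(\theta)$ is a $\Delta T$-sum at $X$ for all but countably many $\theta\in\mathbb R$.*

*Proof.* Let $\Lambda$ be the coefficient system. A nonempty sum of members of $\Lambda$ lies in $\Lambda$, so it is nonzero. By Lemma 3(a), the exponents of $f$ are therefore exactly the exponents of the various $t(X)$, and their coefficients in $f$ lie in $\Lambda$.

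Now (a) follows from Lemma 3(c) and (6). The coefficient in (b) is again a nonempty sum of members of $\Lambda$.

For (c), let $\theta$ be transcendental over the countable field $\mathbb Q(\Lambda)$. The values at $\theta$ of the nonzero polynomials with coefficients in $\Lambda\cup\{0\}$ form a coefficient system $\Lambda'$. By Lemma 3(b), $(\nabla f)(\theta)=\sum_{r\in\Delta T}\lambda'_r\,r(X)$ with every $\lambda_r'\in\Lambda'$. ∎

## 4. Differentiating an equation

Throughout this section, $A$ and $B$ are posets of positive height, and

$$
s(A)=t(B) \tag{9}
$$

for some admissible terms $s$ and $t$ containing $x$.

### Small elements

Put

$$
H=\max\{h(D(A)),\,h(D(B))\}\ge0 .
$$

Let $\mathcal K_0$ be the submonoid of $\mathcal K$ generated by the primes of height at most $H$, and let $S=\mathbb R[\mathcal K_0]\subseteq R$. We need three facts.

* **(S1)** Every element of $R$ of height at most $H$ lies in $S$.
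* **(S2)** If $0\ne f\in S$, then $h(D(f))<H$.
* **(S3)** If $z_{E,Y}$ occurs in $A$, in $B$, or in an element of $S$, then $Y\in\mathcal K_0$.

Fact (S1) is clear. A variable $z_{E,Y}$ occurring in an element of $S$ occurs in a prime of height at most $H$, so $h(Y)<H$ by Lemma 2. This gives (S2) and the last case of (S3). In the other two cases, $h(Y)\le H$ by the definition of $H$.

For $f,g\in R$, write

$$
f\sim g\quad\text{if}\quad Uf-Vg\in S\ \text{ for some nonzero } U,V\in S .
$$

### An auxiliary grading

The next lemma provides a second grading of $R$, in which every $\phi_Y$ is the identity to leading order. We call its degrees *weights*.

**Lemma 5.** *The algebra $R$ has a grading by rational weights with the following properties.*

(i) *If $f$ is homogeneous of weight $q$ and $Y\in\mathcal K$, then $\phi_Yf-f$ is a sum of terms of weight less than $q$.*

(ii) *$A$ and $B$ have no terms of positive weight, and their parts $a$ and $b$ of weight $0$ both lie outside $\mathbb R$.*

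*Proof.* For $K\in\mathcal K$ with prime factorization $K=P_1\cdots P_k$, put $n(K)=k$ and

$$
w_{E,K}=(\phi_{P_1}-\mathrm{id})\cdots(\phi_{P_k}-\mathrm{id})\,z_{E,1}.
$$

This is $z_{E,K}$ plus a linear combination of the $z_{E,K'}$ with $K'$ a proper divisor of $K$. So the $w_{E,K}$ form another system of polynomial coordinates on $R$. For every prime $P$,

$$
\phi_P(w_{E,K})=w_{E,K}+w_{E,PK}. \tag{10}
$$

Expand $A$ and $B$ in these coordinates; neither is constant. Let $\sigma$ be the minimum of

$$
\frac{n(K_1)+\dots+n(K_m)}{m}
$$

over all nonconstant monomials $w_{E_1,K_1}\cdots w_{E_m,K_m}$ occurring in $A$ or in $B$. Give $w_{E,K}$ the weight $\sigma-n(K)$.

By (10), property (i) holds when $Y$ is prime. By (2), it holds for all $Y$.

By the choice of $\sigma$, all monomials of $A$ and $B$ have weight at most $0$, and some nonconstant one has weight exactly $0$. Thus at least one of $a,b$ is nonconstant.

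The elements with no terms of positive weight form a subalgebra. Taking the part of weight $0$ is an algebra homomorphism $\chi$ on this subalgebra. By (i), the subalgebra is closed under every $\phi_Y$, and $\chi\phi_Y=\chi$. Hence $\chi(A^Z)=a^{c(Z)}$ and $\chi(B^Z)=b^{c(Z)}$. Applying $\chi$ to (9) gives

$$
p(a)=q(b),\qquad\text{where } p=\varepsilon_A(s(A)),\quad q=\varepsilon_B(t(B)).
$$

Both $p$ and $q$ are nonconstant by Lemma 3(a). Since $R$ is a polynomial ring over $\mathbb R$, the element $a$ is constant if and only if $b$ is. So neither is constant. ∎

### The descent step

**Proposition 6.** *Let $f$ be a $T$-sum at $A$ and $g$ a $T'$-sum at $B$, where $\Delta T$ and $\Delta T'$ are nonempty. If $f\sim g$, then there are a $\Delta T$-sum $f'$ at $A$ and a $\Delta T'$-sum $g'$ at $B$ with $f'\sim g'$.*

*Proof.* Let $Uf-Vg\in S$, with $U,V\in S$ nonzero. We work in $R\otimes_{\mathbb R}R$, which is a polynomial ring and hence a domain. Grade it by the weight of the first factor, using Lemma 5.

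For an element $v$ of $R$ or of $R\otimes R$, let $\operatorname{in}(v)$ be its nonzero part of largest weight, with $\operatorname{in}(0)=0$. The map $\operatorname{in}$ is multiplicative.

*Step 1: a derivation.* For real numbers $\gamma_E$ $(E\in\mathcal E)$, define $\delta:R\to R\otimes R$ by

$$
\delta v=\sum_{E,Y}\gamma_E\,\frac{\partial v}{\partial z_{E,Y}}\otimes Y .
$$

Since $A$ and $B$ are nonconstant, $\delta A$ and $\delta B$ are nonzero linear functions of $(\gamma_E)$. Fix $(\gamma_E)$ outside both kernels, so that $\delta A\ne0$ and $\delta B\ne0$. The Leibniz rule and (2) give

$$
\delta(vv')=(v\otimes1)\,\delta v'+(v'\otimes1)\,\delta v,\qquad
\delta(\phi_Yv)=(1\otimes Y)\cdot(\phi_Y\otimes\mathrm{id})(\delta v). \tag{11}
$$

By (S3), $\delta A$, $\delta B$ and $\delta(S)$ lie in $R\otimes S$. In particular,

$$
\alpha=\operatorname{in}(\delta A)\qquad\text{and}\qquad \beta=\operatorname{in}(\delta B)
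$$

are nonzero elements of $R\otimes S$.

*Step 2: removing small terms.* Let $\pi:R\to R$ be the linear map that kills $\mathcal K_0$ and fixes every other member of $\mathcal K$. Its kernel is $S$. It is $S$-linear: for $K\in\mathcal K_0$, unique factorization shows that $KY\in\mathcal K_0$ exactly when $Y\in\mathcal K_0$.

Hence $\Pi=\mathrm{id}\otimes\pi$ is $(R\otimes S)$-linear, kills $R\otimes S$, and respects the grading. Apply $\Pi\delta$ to $Uf-Vg\in S$. Since $\Pi\delta$ vanishes on $S$, we obtain

$$
(U\otimes1)\,\Pi\delta f=(V\otimes1)\,\Pi\delta g. \tag{12}
$$

*Step 3: leading parts.* For $\Phi=\sum_i\Phi_i\tau^i\in R[\tau]$, write $\Phi[a]=\sum_i a^i\otimes\Phi_i$, and define $\Phi[b]$ similarly. Let $\pi$ act on $R[\tau]$ coefficientwise. We claim that

$$
\operatorname{in}(\Pi\delta f)=\alpha\cdot(\pi\nabla_Af)[a]. \tag{13}
$$

Let $Z\ne0$ have components $Z_1,\dots,Z_c$. By (11),

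$$
\delta(A^Z)=\sum_{j=1}^c\Bigl(\Bigl(\prod_{i\ne j}\phi_{Z_i}A\Bigr)\otimes Z_j\Bigr)\cdot(\phi_{Z_j}\otimes\mathrm{id})(\delta A). \tag{14}
$$

Let $\omega$ be the weight of $\alpha$. By Lemma 5, $\phi_{Z_i}A$ equals $a$ plus terms of negative weight, and $(\phi_{Z_j}\otimes\mathrm{id})(\delta A)$ equals $\alpha$ plus terms of weight less than $\omega$. Thus

$$
\delta(A^Z)=\alpha\cdot(a^{c-1}\otimes Z)+(\text{terms of weight}<\omega).
$$

Here $a^{c-1}\otimes Z=(\nabla_A(A^Z))[a]$, and $\delta1=0=\nabla_A1$. By linearity and the properties of $\Pi$,

$$
\Pi\delta f=\alpha\cdot(\pi\nabla_Af)[a]+(\text{terms of weight}<\omega). \tag{15}
$$

If every exponent of $f$ lies in $S$, then $\pi\nabla_Af=0$, and $\delta f\in R\otimes S$ by (14). Both sides of (13) are then zero.

Otherwise, some exponent of $f$ has a component outside $\mathcal K_0$, so $\pi\nabla_Af\ne0$ by Lemma 4(b). Since $a\notin\mathbb R$, the powers of $a$ are linearly independent, and hence $(\pi\nabla_Af)[a]\ne0$. The first term on the right of (15) is then nonzero and homogeneous of weight $\omega$. This proves (13).

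The same argument applies to $g$. Taking leading parts in (12) gives

$$
(\operatorname{in}(U)\otimes1)\,\alpha\cdot(\pi\nabla_Af)[a]
=(\operatorname{in}(V)\otimes1)\,\beta\cdot(\pi\nabla_Bg)[b]. \tag{16}
$$

*Step 4: specialization.* Choose an algebra homomorphism $\xi:R\to\mathbb R$ such that:

* the following two elements of $S$ are nonzero:
$$U'=\xi(\operatorname{in}(U))\,(\xi\otimes\mathrm{id})(\alpha),\qquad V'=\xi(\operatorname{in}(V))\,(\xi\otimes\mathrm{id})(\beta);$$
* $\xi(a)$ and $\xi(b)$ avoid the countable exceptional sets of Lemma 4(c) for $f$ and $g$, respectively.

Such a $\xi$ exists. The conditions concern its values on finitely many variables. Since $a$ and $b$ are nonconstant, they exclude only a countable union of zero sets of nonzero real polynomials, and this union has measure zero.

Put $f'=(\nabla_Af)(\xi(a))$ and $g'=(\nabla_Bg)(\xi(b))$. These are a $\Delta T$-sum at $A$ and a $\Delta T'$-sum at $B$. Applying $\xi\otimes\mathrm{id}$ to (16) gives

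$$
U'\,\pi(f')=V'\,\pi(g').
$$

Since $\pi$ is $S$-linear with kernel $S$, we conclude that $U'f'-V'g'\in S$. ∎

## 5. Proofs of the theorems

We first record two elementary observations.

If an admissible term $t$ contains $x$, then $X$ embeds in $t(X)$. This follows by induction, using constant maps for powers. Also, antichains are closed under all three operations. Thus $t(X)$ is an antichain if and only if $X$ is.

A nonconstant polynomial $u\in\mathbb N[x]$ is strictly increasing on the positive elements of the ordered domain $R$. Hence, for posets $A$ and $B$,

$$
u(A)=u(B)\ \Longrightarrow\ A=B. \tag{17}
$$

### Proof of Theorem B

By the first observation, both $A$ and $B$ have positive height, so Section 4 applies. Let $u$ be the common top polynomial and $m\ge1$ its degree. Put

$$
F=D(A),\qquad G=D(B).
$$

Both are nonzero members of $\mathcal N$. By symmetry, we may assume that $h(F)=H$.

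The element $s(A)$ is an $\{s\}$-sum at $A$, the element $t(B)$ is a $\{t\}$-sum at $B$, and $s(A)\sim t(B)$. Apply Proposition 6 exactly $d-2$ times. We obtain a $\Delta^{d-2}\{s\}$-sum $f$ at $A$, a $\Delta^{d-2}\{t\}$-sum $g$ at $B$, and nonzero $U,V\in S$ with

$$
Uf-Vg\in S .
$$

By Lemma 4(a), $f$ and $g$ are nonzero, and

$$
D(f)=u(A)F,\qquad D(g)=u(B)G .
$$

We use the following fact twice.

> $(*)$ If $p,q\in R$ are nonzero, $p-q\in S$, and $h(D(p))\ge H$, then $D(p)=D(q)$.

Indeed, if $p\ne q$, then $D(p-q)<D(p)$ by (S2) and (1), so (4) applies to $q=p-(p-q)$.

First take $p=Uf$ and $q=Vg$. The degree $D(p)=D(U)+u(A)F$ has height at least $H$. By $(*)$,

$$
u(A)F-u(B)G=W,\qquad\text{where } W=D(V)-D(U). \tag{18}
$$

By (S2), $h(W)<H$, and so $W\in S$ by (S1).

Next take $p=u(A)F$ and $q=u(B)G$. By (3) and (4), $D(u(A))=mF$ and $D(u(B))=mG$. Thus $D(p)=mF+D(F)$ has height at least $H$. By $(*)$, we get $mF+D(F)=mG+D(G)$, that is,

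$$
m(F-G)=D(G)-D(F). \tag{19}
$$

Suppose that $D(F)\ne D(G)$. Then $F\ne G$, and $D(F-G)=\max\{D(F),D(G)\}$ by (4). Using (19), (1) and (5), we obtain

$$
h(F-G)=h\bigl(D(G)-D(F)\bigr)\le h\bigl(D(F-G)\bigr)<h(F-G),
$$

a contradiction. Hence $D(F)=D(G)$, and (19) gives $F=G$.

Now (18) reads

$$
\bigl(u(A)-u(B)\bigr)F=W .
$$

Every nonzero multiple of $F$ has height at least $H$, whereas $h(W)<H$. Therefore $u(A)=u(B)$, and $A\cong B$ by (17). ∎

### Proof of Theorem A

If $d(t)=1$, then $t$ acts as a nonconstant polynomial in $\mathbb N[x]$, and (17) applies. If $d(t)\ge2$ and $A$ is not an antichain, apply Theorem B with $s=t$.

Finally, if $A$ is an antichain, then so is $B$. On antichains, the three operations are the usual operations on positive integers. By induction, every term is nondecreasing on the positive integers, and every admissible term containing $x$ is strictly increasing. For powers, the inductive step is

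$$
s(n)^{e(n)}<s(n+1)^{e(n)}\le s(n+1)^{e(n+1)} .
$$

Hence $|A|=|B|$, and $A\cong B$. ∎

## 6. Admissibility cannot be dropped

Recall that $2=1+1$ is an antichain, so $2^X$ is the antichain with $2^{c(X)}$ elements. The term $2^x$ obviously does not determine its input. The next example shows that a non-admissible term can fail even if $X$ always embeds in $t(X)$ and $t$ is strictly increasing on the positive integers.

**Proposition 7.** *Let $N=2^{96}-2^{59}$, written as a sum of ones, and let*

$$
t(x)=N\cdot x\cdot2^x+2^{(x^x)} .
$$

*Let $Q$ be the four-element crown, in which each of two minimal elements lies below each of two maximal elements. Then $t(Q+Q)\cong t(Q+2)$.*

*Proof.* The image of a non-bijective order-preserving map $Q\to Q$ lies in a three-element subset of $Q$, and every such subset has a least or a greatest element. So the map is comparable to a constant map. Thus the non-bijective maps all lie in one component of $Q^Q$.

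The bijective maps are the four automorphisms, and each is isolated in $Q^Q$. It suffices to check this for the identity. A map $f\le\mathrm{id}$ fixes both minimal elements, so it sends each maximal element to a maximal element, and hence to itself. The case $f\ge\mathrm{id}$ is dual. Therefore $c(Q^Q)=5$.

Put $A=Q+Q$ and $B=Q+2$. Then $c(A)=2$ and $c(B)=3$. Moreover,

$$
A^A\cong(2\cdot Q^Q)^2,\qquad B^B\cong(Q^Q+2)\,B^2,
$$

so $c(A^A)=100$ and $c(B^B)=7\cdot9=63$. Hence

$$
t(A)=8N\,Q+2^{100},\qquad t(B)=8N\,Q+16N+2^{63}.
$$

These are equal, because $16N=2^{100}-2^{63}$. ∎
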